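\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[A short proof of renormalization for TCEs]{A short proof of renormalization for Translated Cone Exchange Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peres and Rodrigues proved that, for a sequence of translation parameters related to the golden mean, the first return map of a \emph{translated cone exchange transformation} to its middle cone is self-similar near the origin. We give a self-contained proof, about a page long, based on a single step of the subtractive Euclidean algorithm. It also determines the exact set on which the self-similarity holds. The same step proves the later renormalization theorem of Cockram, Ashwin and Rodrigues, and leads quickly to the existence of infinitely many periodic islands.
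\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

To renormalize a map is to recognize, in its first return to a small region, a rescaled map of the same kind. For interval exchange transformations this is achieved by Rauzy induction \cite{Ra}. For piecewise isometries of the plane the known results concern particular families.

Adler, Kitchens and Tresser \cite{AKT} and Lowenstein and Vivaldi \cite{LV} treat maps with a fixed rational rotation angle, and Hooper \cite{Ho} treats polygon exchanges, which have no rotation. Peres and Rodrigues \cite{PR} renormalize translated cone exchange transformations (TCEs) with no restriction on the angles. The purpose of this paper is to give a short proof of their theorem.

We first recall the family. Let $d\geq 2$, let $\tau\in S(d)$ be a permutation, and let $\alpha$ belong to
\[
\mathbb{A}=\{\alpha\in(0,\infty)^d:\ |\alpha|=\alpha_1+\dots+\alpha_d<\pi\}.
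\]
Put $\beta=(\pi-|\alpha|)/2$. The upper half plane $\mathbb{H}=\{\Im z>0\}$ is the union of the cones
\[
P_0=\{\arg z<\beta\},\qquad P_c=\{\beta\leq\arg z\leq\pi-\beta\},\qquad P_{d+1}=\{\arg z>\pi-\beta\}.
\]
The \emph{middle cone} $P_c$ is divided, counterclockwise, into cones $P_1,\dots,P_d$ of angles $\alpha_1,\dots,\alpha_d$. A ray separating two of these belongs to the one with the smaller index. They are rearranged by the exchange map
\[
E(z)=e^{i\theta_j}z\quad (z\in P_j,\ 1\leq j\leq d),\qquad
\theta_j=\sum_{\tau(l)<\tau(j)}\alpha_l-\sum_{l<j}\alpha_l .
\]
For renormalization we need only the following evident properties of $E$:
\begin{equation}\label{eq:E}
E(z)\in P_c,\qquad |E(z)|=|z|,\qquad E(sz)=sE(z)\qquad (z\in P_c,\ s>0).
\end{equation}
Given an irrational $\lambda>0$ and a real $\eta$, the TCE is the map $F:\mathbb{H}\to\mathbb{H}$ defined by
\[
F(z)=\begin{cases}
z-1, & z\in P_0,\\
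E(z)-\eta, & z\in P_c,\\
z+\lambda, & z\in P_{d+1}.
\end{cases}
\]
The \emph{first return map} $R=R_{\lambda,\eta}$ sends $z\in P_c$ to the first of the points $F(z),F^2(z),\dots$ that lies in $P_c$.

Let $\Phi=(\sqrt5-1)/2$, so that $\Phi^2=1-\Phi$. The following statement is \cite[Theorem A]{PR}, with the neighbourhood made explicit.

\begin{mainthm}\label{thm:A}
Let $\alpha\in\mathbb{A}$, $\tau\in S(d)$, $\lambda=1/(k+\Phi)$ and $\eta=1-k\lambda$, where $k\geq0$ is an integer. Then $R$ is defined on all of $P_c$, and
\begin{equation}\label{eq:ren}
R(\Phi^2z)=\Phi^2R(z)
\end{equation}
for every $z\in P_c$ in the open disc $U=\{|z|<\lambda\sin\beta\}$. More precisely, \eqref{eq:ren} holds at $z\in P_c$ if and only if neither $E(z)+\lambda$ nor $E(z)-\lambda/\Phi$ lies in $P_c$.
\end{mainthm}

The vertex $0$ has no argument and belongs to none of the cones. By Lemma \ref{lem:line} below, $R$ extends continuously to it by $R(0)=0$, and then \eqref{eq:ren} is trivial there.

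We know of two earlier approaches. The proof in \cite[Sections 2--5 and 6.1]{PR} identifies the bifurcation points of a family of interval maps with the errors of the semiconvergents of $\lambda$. It then follows the discontinuities of $R$ along each ray by means of recursively defined sequences, in several cases according to the slope, and ends with an estimate uniform over the rays. Cockram, Ashwin and Rodrigues \cite{CAR} give a more geometric treatment, valid for all irrational $\lambda\in(0,1)$. They compare each orbit with an orbit on the real line, use the best approximation property of semiconvergents, partition a neighbourhood of the vertex into parallelograms, and determine how these scale under the Gauss map.

Our proof needs no Diophantine approximation and no description of the discontinuities or the atoms of $R$. Its one dynamical step is Lemma \ref{lem:euclid}, which composes two translations. Repeating that step shows that, on the whole middle cone,
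\begin{equation}\label{eq:intro}
R(z)=E(z)+\lambda(-\Phi)^n,\quad\text{with $n\geq1$ least such that this point lies in $P_c$}.
\end{equation}
Multiplying by $\Phi^2$ replaces $n$ by $n+2$, and Theorem \ref{thm:A} follows.

The contribution here is the direct derivation of \eqref{eq:intro}, and several of its ingredients have precedents. The numbers $\lambda\Phi^n$ occur in \cite[Lemma 3.1]{PR}. The reduction to one real orbit in our Lemma \ref{lem:line} is a form of \cite[Lemma 3.3]{CAR}. The description of $R$ near the vertex in terms of $E$ and the errors of semiconvergents is also due to \cite{CAR}, where the case $\lambda=\Phi$ is worked out as an example. Lemma \ref{lem:euclid} adapts the classical Rauzy step for two intervals \cite{Ra} to orbits that are stopped on entering an interval; for returns of a rotation to an interval see also Slater \cite{Sl}. No result of these papers is assumed below.

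The argument is not special to the golden mean. It also gives the main theorem of \cite{CAR}, in the form stated there as Theorem 2.2.

\begin{mainthm}\label{thm:B}
Let $\alpha\in\mathbb{A}$, $\tau\in S(d)$, and let $\lambda\in(0,1)$ be irrational. Put $\sigma=1-\lfloor1/\lambda\rfloor\lambda$ and let $\lambda'$ be the fractional part of $\lambda/\sigma$. Let $\eta=p-q\lambda\in(-\lambda,1)$ and $\eta'=p'-q'\lambda'\in(-\lambda',1)$, where $p,q,p',q'$ are positive integers. Then, for all $z\in P_c$ close enough to the origin,
\[
R_{\lambda,\eta}(\sigma z)=\sigma R_{\lambda',\eta'}(z).
\]
\end{mainthm}

The recursive sequences of \cite{PR} are used there a second time, to find periodic islands. Formula \eqref{eq:intro} replaces them for this purpose too. The set of points with a given periodic itinerary through $P_0,\dots,P_{d+1}$ is a \emph{periodic island} if it has non-empty interior. An island is \emph{horizontal} if it contains a periodic point whose orbit lies on a horizontal line. Let $\mathcal{A}$ be the set of $\alpha\in\mathbb{A}$ such that, for some $j\in\{1,\dots,d\}$,
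\begin{equation}\label{eq:islands}
\Bigl|\sum_{\tau(l)>\tau(j)}\alpha_l-\sum_{l<j}\alpha_l\Bigr|<\alpha_j
\qquad\text{and}\qquad
\tan\frac{|\theta_j|}{2}>\Phi^3\tan\frac{|\alpha|}{2}.
\end{equation}
Our last statement contains \cite[Theorem C]{PR}.

\begin{mainthm}\label{thm:C}
Let $\lambda$ and $\eta$ be as in Theorem \ref{thm:A}, and suppose that $\tau$ is not the identity. Then $\mathcal{A}$ is open and non-empty. For every $\alpha\in\mathcal{A}$ the map $F$ has infinitely many horizontal periodic islands, which accumulate at the origin, and no orbit of $R$ is dense in a neighbourhood of the origin in $P_c$.
\end{mainthm}

The paper proceeds as follows. Section \ref{sec:pairs} contains the Euclidean step, and Section \ref{sec:return} derives \eqref{eq:intro} from it. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:AB}, and Theorem \ref{thm:C} in Section \ref{sec:C}. A reader interested only in Theorem \ref{thm:A} can stop after Section \ref{sec:A}.

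\section{Admissible pairs}\label{sec:pairs}

In this section we work on the real line. Fix an interval $J$ containing $0$, and let
\[
g(t)=\begin{cases}
t+\lambda, & t<0,\\
t-1, & t>0.
\end{cases}
\]
Write $t\leadsto t'$ if, for some $m\geq1$, the points $t,g(t),\dots,g^{m-1}(t)$ lie outside $J$ and $g^m(t)=t'$. This relation is transitive. The word ``between'' always includes the endpoints.

Call an unordered pair $\{a,b\}$ of non-zero numbers of opposite signs \emph{admissible} if, for every $t\notin J$,
\begin{align*}
t&\leadsto t+a\quad\text{when $t$ is between $0$ and $b$},\\
t&\leadsto t+b\quad\text{when $t$ is between $0$ and $a$}.
\end{align*}
The pair $\{\lambda,-1\}$ is admissible by the definition of $g$.

\begin{lemma}\label{lem:euclid}
If $\{a,b\}$ is admissible, $|a|<|b|$ and $a+b\notin J$, then $\{a,a+b\}$ is admissible.
\end{lemma}

\begin{proof}
The points $a$, $0$, $a+b$, $b$ lie on the line in this order or its reverse. Let $t\notin J$. If $t$ is between $0$ and $a+b$, then it is between $0$ and $b$, so $t\leadsto t+a$. If $t$ is between $0$ and $a$, then $t+b$ is between $a+b$ and $b$. Thus $t+b\notin J$, because the interval $J$ contains $0$ but not $a+b$. Hence $t\leadsto t+b\leadsto t+b+a$.
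\end{proof}

\section{The first return map to $P_c$}\label{sec:return}

We now compute $R$. For $z\in P_c$ put
\[
J(z)=\{t\in\R:\ E(z)+t\in P_c\}.
\]
By \eqref{eq:E}, this is an interval of positive length containing $0$, and $J(sz)=sJ(z)$ for $s>0$.

\begin{lemma}\label{lem:line}
Let $z\in P_c$.

i) If $t$ is the first of the points $-\eta,g(-\eta),g^2(-\eta),\dots$ to lie in $J(z)$, then $R(z)=E(z)+t$.

ii) Every $t\in J(z)$ satisfies $|t|\sin\beta\leq|z|$.
\end{lemma}

\begin{proof}
For $t\notin J(z)$, the point $E(z)+t$ lies in $P_{d+1}$ if $t<0$ and in $P_0$ if $t>0$. In both cases $F(E(z)+t)=E(z)+g(t)$. Since $F(z)=E(z)-\eta$, this gives i). For ii), a real number $t$ is at distance $|t|\sin\beta$ from $P_c$ and at distance $|z|$ from $E(z)+t$.
\end{proof}

Let $\lambda$ and $\eta$ be as in Theorem \ref{thm:A}, and set $\delta_n=\lambda(-\Phi)^n$ for $n\in\Z$. From $\lambda(k+\Phi)=1$ and $\Phi^2=1-\Phi$ we get
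\begin{equation}\label{eq:delta}
\delta_0=\lambda,\qquad \delta_1=k\lambda-1=-\eta,\qquad \delta_{n+1}=\delta_n+\delta_{n-1}.
\end{equation}
The $\delta_n$ alternate in sign and tend to $0$ as $n\to\infty$. So, even when $0$ is an endpoint of $J(z)$, we may define
\[
N(z)=\min\{n\geq1:\ \delta_n\in J(z)\}.
\]

\begin{theorem}\label{thm:formula}
For $\lambda$ and $\eta$ as in Theorem \ref{thm:A} and every $z\in P_c$,
\[
R(z)=E(z)+\delta_{N(z)}.
\]
\end{theorem}

\begin{proof}
Write $J=J(z)$ and $N=N(z)$. By Lemma \ref{lem:line} i) it suffices to show that the $g$-orbit of $\delta_1$ first meets $J$ at $\delta_N$. This is clear if $N=1$, so let $N\geq2$.

Since $\delta_1=k\lambda-1$ lies to the left of $J$, so does $m\lambda-1$ for $1\leq m\leq k$. Starting from $\{\lambda,-1\}$ and applying Lemma \ref{lem:euclid} $k$ times with $a=\lambda$, we find that $\{\lambda,k\lambda-1\}=\{\delta_0,\delta_1\}$ is admissible. By \eqref{eq:delta}, the same lemma leads from $\{\delta_{n-1},\delta_n\}$ to $\{\delta_n,\delta_{n+1}\}$ as long as $\delta_{n+1}\notin J$. Hence $\{\delta_{n-1},\delta_n\}$ is admissible for $1\leq n<N$. Taking $t=\delta_n$ in the definition of admissibility gives $\delta_n\leadsto\delta_n+\delta_{n-1}=\delta_{n+1}$ for these $n$. Therefore $\delta_1\leadsto\delta_N\in J$.
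\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:AB}

Both theorems come from shifting the index in a formula for $R$.

\subsection{Proof of Theorem \ref{thm:A}}\label{sec:A}

Let $z\in P_c$. Since $J(\Phi^2z)=\Phi^2J(z)$ and $\delta_{n+2}=\Phi^2\delta_n$, we have
\[
\delta_{n+2}\in J(\Phi^2z)\iff\delta_n\in J(z)\qquad(n\in\Z).
\]
Suppose that neither $\delta_{-1}=-\lambda/\Phi$ nor $\delta_0=\lambda$ lies in $J(z)$. By Lemma \ref{lem:line} ii), this is the case for all $z\in U\cap P_c$. Then $N(\Phi^2z)=N(z)+2$, and Theorem \ref{thm:formula} gives
\[
R(\Phi^2z)=\Phi^2E(z)+\delta_{N(z)+2}=\Phi^2R(z).
\]
If instead $\delta_{-1}$ or $\delta_0$ lies in $J(z)$, then $N(\Phi^2z)\leq2<N(z)+2$, and \eqref{eq:ren} fails because the $\delta_n$ are distinct.
\qed

\subsection{Proof of Theorem \ref{thm:B}}

Start from $\{\lambda,-1\}$ and repeatedly replace $\{a,b\}$, where $|a|<|b|$, by $\{a,a+b\}$. Let $c_1=\lambda-1,c_2,c_3,\dots$ be the successive sums $a+b$. None of them vanishes, as $\lambda$ is irrational. Among them, with alternating signs, are the remainders in Euclid's algorithm for $1$ and $\lambda$, and these tend to $0$. So for $z\in P_c$ there is a least $M=M(z)\geq1$ with $c_M\in J(z)$.

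For $1\leq n<M$, the pair reached after $n$ steps is admissible for $J(z)$ by Lemma \ref{lem:euclid}. It contains $c_n$ and has sum $c_{n+1}$, so $c_n\leadsto c_{n+1}$. Thus the $g$-orbit of $c_1$ first meets $J(z)$ at $c_M$.

This orbit avoids $0$, by irrationality, and stays in $(-1,\lambda)$. Modulo $1+\lambda$ the map $g$ adds $\lambda$, while $c_1\equiv2\lambda$ and $-\eta\equiv(p+q)\lambda$. Since $-\eta\in(-1,\lambda)$, it follows that $-\eta=g^{p+q-2}(c_1)$. For small $z$, Lemma \ref{lem:line} ii) shows that $J(z)$ misses the finitely many earlier points of the orbit. Lemma \ref{lem:line} i) then gives
\[
R_{\lambda,\eta}(z)=E(z)+c_{M(z)}.
\]
Likewise $R_{\lambda',\eta'}(z)=E(z)+c'_{M'(z)}$ for small $z$, where $c'_n$ and $M'$ are defined from $\lambda'$.

After $\lfloor1/\lambda\rfloor$ steps the pair $\{\lambda,-1\}$ has become $\{\lambda,-\sigma\}$, and after $r=\lfloor1/\lambda\rfloor+\lfloor\lambda/\sigma\rfloor$ steps it has become $\{\sigma\lambda',-\sigma\}$. Hence $c_{n+r}=\sigma c'_n$ for all $n\geq1$. For small $z$ the interval $J(\sigma z)=\sigma J(z)$ misses $c_1,\dots,c_r$, so $M(\sigma z)=M'(z)+r$. The two formulas now give $R_{\lambda,\eta}(\sigma z)=\sigma R_{\lambda',\eta'}(z)$.
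\qed

\medskip
In \cite{CAR} the cones $P_0$ and $P_{d+1}$ may have different angles. The proof applies to that case too, since Lemma \ref{lem:line} remains true with $\beta$ the smaller of the two.

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

We use Theorem \ref{thm:formula} to write down fixed points of $R$. For a given $j$ put
\[
u=\sum_{l<j}\alpha_l,\qquad v=\sum_{\tau(l)>\tau(j)}\alpha_l,\qquad\text{so that}\quad\theta_j=|\alpha|-\alpha_j-u-v.
\]

The set $\mathcal{A}$ is open because the inequalities \eqref{eq:islands} are strict. To see that it is non-empty, choose $j<j'$ with $\tau(j')<\tau(j)$. Take $\alpha_{j'}=1$, $\alpha_j=\varepsilon$ and $\alpha_l=\varepsilon^2$ for all other $l$. Then $u,v\leq d\varepsilon^2$, and both $\theta_j$ and $|\alpha|$ tend to $1$ as $\varepsilon\to0$. So \eqref{eq:islands} holds for small $\varepsilon>0$.

Now let $\alpha$ and $j$ satisfy \eqref{eq:islands}, and write $\theta=\theta_j$, so that $0<|\theta|<\pi$. For each of the infinitely many $n\geq1$ with $\delta_n\theta>0$, set
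\[
z_n=\frac{\delta_n}{2}\Bigl(1+i\cot\frac{\theta}{2}\Bigr).
\]
Its argument is $(\pi-\theta)/2=\beta+(u+v+\alpha_j)/2$. As $|v-u|<\alpha_j$, this is greater than $\beta+u$ and less than $\beta+u+\alpha_j$. Hence $z_n$ is an interior point of $P_j$, and
\[
E(z_n)=-\overline{z_n}=z_n-\delta_n.
\]
Since $P_c=\{z\in\mathbb{H}:|\Re z|\leq\tan(|\alpha|/2)\Im z\}$, the interval $J(z_n)$ is centred at $\delta_n/2$. It contains $\delta_n$, and by the second inequality in \eqref{eq:islands} its half-length is less than $|\delta_n|/(2\Phi^3)$. On the other hand, for $m<n$,
\[
\Bigl|\delta_m-\frac{\delta_n}{2}\Bigr|
\geq|\delta_n|\min\Bigl\{\Phi^{-1}+\frac12,\ \Phi^{-2}-\frac12\Bigr\}
=\frac{|\delta_n|}{2\Phi^3}.
\]
Therefore $N(z_n)=n$, and $R(z_n)=z_n$ by Theorem \ref{thm:formula}.

The $F$-orbit of $z_n$ is thus periodic, and it lies at the constant height $\Im z_n$. Its other points belong to the open cones $P_0$ and $P_{d+1}$. So a small disc $D_n$ centred at $z_n$ follows the itinerary of $z_n$ for one period, and
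\[
R(z)=z_n+e^{i\theta}(z-z_n)\qquad(z\in D_n).
\]
This rotation preserves $D_n$, which consequently lies in a horizontal periodic island. Different $n$ give different islands, because the itinerary of $z_n$ determines $R(z_n)-E(z_n)=\delta_n$. They accumulate at the origin because $z_n\to0$. Finally, an orbit of $R$ dense near the origin would enter some $D_n$ and stay on a single circle from then on, which is absurd.
\qed

\end{document}
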